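\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\va}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Multi-peak states without symmetry]
{Multi-peak states for fractional Choquard and Schr\"odinger equations with non-symmetric slowly decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$\va^{2s}(-\Delta)^su+Vu=\va^{-\alpha}(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\rn,$$
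where $N\ge2$, $s\in(0,1]$, $p\ge2$ is subcritical, $\va>0$ is arbitrary, and $V$ has the expansion $V_\infty+a|x|^{-m}$ at infinity, with $V_\infty,a>0$, in the $C^1$ sense. No symmetry, smallness or local minimum of $V$ is assumed. For all $0<m<N-\alpha$ and all large $k$ we obtain a positive solution with $k$ peaks, provided the limiting ground state is nondegenerate. This is known for $s=1$ and for the boson star equation. When $\alpha+2s>1$ we show that the range of $m$ is optimal for such solutions. For the nonlinear Schr\"odinger equation the result holds for every $m>0$. This proves the conjecture of Wei and Yan in all dimensions and for all decay rates, whenever the expansion of $V$ can be differentiated once or its remainder is $O(|x|^{-m-\theta})$ with $\theta>1$. The proof combines inner variations, discrete Fourier multipliers and an isolating block.
\end{abstract}

\maketitle

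\section{Introduction}\label{s1}

We are concerned with positive solutions of the Choquard equation
\begin{equation}\label{C}
\va^{2s}(-\Delta)^su+Vu=\va^{-\alpha}(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\rn,
\end{equation}
where $\va>0$, $N\ge2$, $s\in(0,1]$, $\alpha\in(0,N)$, $p\ge2$ and $(N-2s)p<N+\alpha$. The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$, and
$$I_\alpha(x)=|x|^{-\beta},\qquad \beta:=N-\alpha.$$
For $N=3$ and $\alpha=p=2$, this is the massless boson star equation if $s=\frac12$ and the Schr\"odinger--Newton equation if $s=1$. We treat at the same time the Schr\"odinger equation
\begin{equation}\label{S}
-\va^2\Delta u+Vu=|u|^{q-1}u\quad\text{in }\rn,\qquad q>1,\quad (N-2)q<N+2,
\end{equation}
for which we set $s=1$.

When $\va$ is small and $V$ has a positive local minimum, solutions of \eqref{C} were obtained under various decay assumptions by Moroz and Van Schaftingen \cite{MV} for $s=1$, and by Deng, Peng and Yang \cite{DPY} for $s<1$. Here we ask what a decaying electric potential produces when there is neither a small parameter nor a local minimum. We work at a positive frequency $V_\infty$, so that the decaying potential is $V-V_\infty$. If it is repulsive, the mountain pass level is not attained.

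This question has a long history for \eqref{S}. The existence theorem of Bahri and Lions \cite{BL} requires the unfavourable part of the coefficient to decay exponentially. For algebraic decay,
\begin{equation}\label{WY}
V(x)=V_\infty+\frac a{|x|^m}+O\Big(\frac1{|x|^{m+\theta}}\Big),\qquad V_\infty,a,\theta>0,
\end{equation}
Wei and Yan \cite{WY} found infinitely many positive solutions when $V$ is radial and $m>1$. They conjectured that the same holds without symmetry and for every $m>0$. Del Pino, Wei and Yao \cite{DWY} proved this in the plane, under restrictions which include $m>2$ and $\theta>1$. Their construction was recently adapted to systems and to $N\ge3$ by He, Liu, Wang and Wu \cite{HLWW}. Slower decay is allowed by Cerami, Passaseo and Solimini \cite{CPS} and by Ao and Wei \cite{AW}, who assume that $V-V_\infty$ is small. It is also allowed by Molle and Passaseo \cite{MP}, who assume that $V$ is exponentially close to a radial function.

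For the Schr\"odinger--Newton equation, Hu, Jevnikar and Xie \cite{HJX} obtained infinitely many positive solutions for radial $V$ satisfying \eqref{WY} with $\frac12\le m<1$. We know of no corresponding result for \eqref{C} without symmetry.

Our assumption on the potential is the following.

\smallskip
$(\mathcal V)$ $V=V_1+V_2$ and $\inf V>0$. The function $V_1$ is Lipschitz and tends to $V_\infty$ at infinity, $V_2\in L^\infty(\rn)$, and $V_2=0$ if $s<1$. For some $a,m,\theta>0$,
$$\big|\nabla\big(V_1(x)-a|x|^{-m}\big)\big|+|V_2(x)|=O(|x|^{-m-1-\theta})\quad\text{as }|x|\to\infty.$$

Dilating $x$ and multiplying $u$ by a constant preserve $(\mathcal V)$. We may therefore normalize $\va=V_\infty=1$, and all formulas below refer to this normalization. We call \eqref{C} \emph{case} (C) and \eqref{S} \emph{case} (S). We write $f(u)$ for the right-hand side, $L=(-\Delta)^s+1$ and $\jb x=(1+|x|^2)^{1/2}$. About the limiting equation we assume:

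\smallskip
$(\mathcal N)$ $LU=f(U)$ has a positive, radially decreasing solution $U\in H^s(\rn)$ with $U\le C\jb x^{-N-2s}$, and the kernel of $L-f'(U)$ in $H^s(\rn)$ is spanned by $\partial_1U,\dots,\partial_NU$.
\smallskip

In case (S) this is classical \cite{Kw,NT}. In case (C) with $s=1$ it holds for all our parameters by Fan, Li and Zhang \cite[Theorem 1.2]{FLZ}; the Newtonian case goes back to \cite{Le,WW}. For the boson star equation it holds by Chen, Guo, Wei and Yu \cite{CGWY}, the decay being given by \cite{DSS}. For the remaining fractional parameters we keep it as a hypothesis.

Fix $\mu\in(N,N+2s)$. A solution $u$ is a \emph{$(k,\delta)$-peak solution} if there are points $x_1,\dots,x_k$ with
\begin{equation}\label{peak}
\Big|u-\sum_iU(\cdot-x_i)\Big|\le\delta\sum_i\jb{\cdot-x_i}^{-\mu},\qquad \max_i\sum_{j\ne i}|x_i-x_j|^{-\beta}\le\delta .
\end{equation}
In case (S), $|x_i-x_j|^{-\beta}$ is replaced by $e^{-|x_i-x_j|}$.

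\begin{theorem}\label{T1}
Assume $(\mathcal N)$ and $(\mathcal V)$ with $0<m<N-\alpha$. Then for every $\va>0$, equation \eqref{C} has infinitely many positive solutions. More precisely, there is $\sigma>0$ such that for every large integer $k$ there is a positive solution $u_k\in H^s(\rn)$ with the following properties:

i) $u_k$ is a $(k,k^{-\sigma})$-peak solution, and $\int u_k^2=(1+o(1))k\int U^2$;

ii) its peaks lie within $k^{-\sigma}R_k$ of the vertices of a regular $k$-gon with centre $0$ and radius $R_k$, where
\begin{equation}\label{Rk}
R_k^{\beta-m}\asymp k^\beta\ \ (\beta>1),\qquad R_k^{\beta-m}\asymp k\log k\ \ (\beta=1),\qquad R_k^{\beta-m}\asymp k\ \ (\beta<1).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge2$ and assume $(\mathcal V)$ with any $m>0$. Then the conclusions of Theorem \ref{T1} hold for \eqref{S}, with $R_k=(\frac m{2\pi}+o(1))k\log k$.
\end{theorem}

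The bound on $m$ in Theorem \ref{T1} cannot be relaxed, however the peaks are arranged.

\begin{theorem}\label{T3}
Let $\alpha+2s>1$ and $\max\{N,\beta+1\}<\mu<N+2s$. Assume $(\mathcal V)$ with $m\ge N-\alpha$. Then there are $\delta_0,k_0>0$ such that \eqref{C} has no $(k,\delta_0)$-peak solution with $k>k_0$.
\end{theorem}

\begin{remark}
Theorem \ref{T2} gives the Wei--Yan conjecture for all $N\ge2$, all subcritical $q$ and all $m>0$ in two situations: when $\theta>1$ in \eqref{WY}, and when $\theta>0$ is arbitrary and the gradient of the remainder is $O(|x|^{-m-1-\theta})$. It does not cover remainders with $\theta\le1$ and uncontrolled derivatives, so it falls short of the literal conjecture in this respect. The zero frequency $V_\infty=0$ is not treated either.

A typical example is $V=V_\infty+\sum_la_l\jb{x-y_l}^{-m}$, with finitely many arbitrary centres $y_l$ and arbitrary $a_l>0$. For such potentials with $m\le1$ we are not aware of a general result in the literature giving even one positive solution. For the Schr\"odinger--Newton equation, the range $m<\frac12$ is outside \cite{HJX} even for radial $V$.
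\end{remark}

We explain where the difficulty lies. The force between neighbouring peaks is larger, by a power of $k$, than the force exerted by $V$ on one peak. When $m$ is small, even the error in the usual expansion of the first force is larger than the second. Without symmetry such errors could add up along the polygon.

We overcome this by computing the derivative of the reduced energy as an inner variation. The large errors then obey the law of action and reaction: they are paired only with differences of displacements (Proposition \ref{force}). Next we show that the Hessian of the polygon can be inverted on errors of this form, losing only a power of $\log k$ (Proposition \ref{inv}). Any power of $k$ gained in the expansion is therefore enough. Since we control only first derivatives of the reduced energy, the last step uses an isolating block in place of a second reduction.

Several ingredients have earlier sources. Reductions in weighted sup norms with many peaks appear in \cite{LNW,AW,DWY}, and Pohozaev identities were used to locate peaks in \cite{PWY}. The Fourier analysis of a ring goes back to Maxwell \cite{Ma} and is central in \cite{DWY}. The last step is Wa\.zewski's principle, in the spirit of Conley and Zehnder \cite{CZ}. The multiplier in the proof of Theorem \ref{T3} is modelled on Lieb's \cite{Li}.

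Section \ref{s2} solves a projected equation, and Section \ref{s3} estimates the forces on its peaks. Section \ref{s4} studies the Hessian of the polygon. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}, and Theorem \ref{T3} in Section \ref{s6}.

The letters $C,c,\sigma$ denote positive constants independent of $k$ and of the positions of the peaks, and their values may vary. We write $A\lesssim B$ if $A\le C(\log k)^CB$, and $A\asymp B$ if $cB\le A\le CB$. In Sections \ref{s2}--\ref{s5} the integer $k$ is large.

\section{The projected problem}\label{s2}

Let $W=V-1$ and $W_1=V_1-1$. By $(\mathcal V)$ we have $|W|+|W_1|\le C\jb x^{-m}$. Let $J$ be the energy functional on $H^s(\rn)$, so that $J'(u)=Lu+Wu-f(u)$. Let $G_\nu$ be the kernel of $((-\Delta)^s+\nu)^{-1}$, and put $G=G_1$. We shall use two known facts.

\begin{proposition}[{\cite[Lemma C.1]{FLS}; classical for $s=1$}]\label{green}
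For $\nu>0$, the kernel $G_\nu$ is positive, radially decreasing, integrable, smooth away from $0$, and $O(|x|^{-N-2s})$ at infinity. If $s=1$, then $\nabla G_\nu\in L^1$ and $G_\nu+|\nabla G_\nu|=O(e^{-\sqrt\nu|x|})$ at infinity.
\end{proposition}

\begin{proposition}[\cite{GNN} and the radial equation]\label{gnn}
In case {\rm(S)}, as $r\to\infty$,
$$U^{(l)}(r)=(-1)^l(c+o(1))r^{\frac{1-N}2}e^{-r},\qquad 0\le l\le3.$$
\end{proposition}

The peaks will be governed by the model energy
\begin{equation*}
F_0(\bx)=\kappa\sum_i|x_i|^{-m}-\sum_{i<j}\Psi(x_i-x_j),\qquad \kappa=\frac a2\int U^2,
\end{equation*}
where
$$\Psi=\frac1p\Big(\int U^p\Big)^2I_\alpha\ \text{ in case (C)},\qquad \Psi=U^q*U\ \text{ in case (S)}.$$
In case (S), dominated convergence shows that $\Psi$ also has the asymptotics of Proposition \ref{gnn}. Put $\psi(r)=-\Psi'(r)$. Put $\ell=\min\{\beta,1\}$ in case (C) and $\ell=1$ in case (S).

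Indices run over $\mathbb Z_k$, identified with the integers in $(-k/2,k/2]$, so that $|i-j|$ is the cyclic distance. Let $O$ be the rotation by $2\pi/k$ in the first two coordinates. The polygon $x_j^0=RO^je_1$ has chords
$$r_j=2R|\sin t_j|,\qquad t_j=\frac{\pi j}k,\qquad d:=r_1\asymp\frac Rk,\qquad \frac2\pi|j|d\le r_j\le|j|d .$$
By symmetry, $\bx^0$ is a critical point of $F_0$ if
\begin{equation}\label{bal}
m\kappa R^{-m}=\frac12\sum_{j\ne0}r_j\psi(r_j).
\end{equation}
In case (C), this equation has a unique root. It satisfies \eqref{Rk}, and hence $d\ge k^\sigma$. In case (S), the intermediate value theorem gives a root with $d=(m+o(1))\log k$. We fix this root $R=R_k$ and put $T=\psi(d)$.

For $y=(y_j)\in(\rn)^k$ let
$$\|y\|=\frac1R\max_j|y_j|+\frac1d\max_j|y_{j+1}-y_j|,\qquad x_j(y)=O^j(Re_1+y_j).$$
A configuration is \emph{admissible} if it equals $g\bx(y)$ with $g\in SO(N)$ and $\|y\|<(\log k)^{-2}$. We have
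\begin{equation}\label{disp}
|O^iy_i-O^jy_j|\le C\|y\|r_{i-j},
\end{equation}
so that $r_{ij}:=|x_i-x_j|=(1+O(\|y\|))r_{i-j}$. It follows that, for $l=1,2,3$,
\begin{equation}\label{size}
|\nabla^l\Psi(x_i-x_j)|\lesssim Td^{1-l}|i-j|^{-\ell-l},\qquad R^{-m-1}\lesssim Tk^{-\ell}.
\end{equation}
In case (S), the first bound uses $d\lesssim1$, $r_{ij}\ge d-1$ and $r_{ij}\ge\frac35d|i-j|$. The second bound follows from the first and \eqref{bal}.

Let $\bar w=\jb x^{-\mu}$ in case (C), and $\bar w=e^{-\gamma\jb x}$ in case (S). The number $\gamma\in(0.95,1)$ is chosen at the end of Section \ref{s3}. Until then, constants and the lower bound on $k$ may depend on $\gamma$, but \emph{the exponents $\sigma$ do not}. Set
$$U_i=U(\cdot-x_i),\quad z=\sum_iU_i,\quad w_i=\bar w(\cdot-x_i),\quad w=\sum_iw_i,\quad \|\phi\|_*=\|\phi/w\|_{L^\infty},$$
and let $L^\infty_w$ be the space with norm $\|\cdot\|_*$. Put $\cO_i=B_{d/4}(x_i)$ and $\cO_*=\rn\setminus\bigcup_i\cO_i$.

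For admissible configurations, summing the tails gives $z\le Cw\le C$ and
\begin{equation}\label{tails}
\begin{gathered}
w\le Cw_i\ \text{ in }B_{d/3}(x_i),\qquad w\le Ck^{-\sigma}\ \text{ in }\cO_*,\\
w-w_i\le Ck^{-\sigma}\ \text{ and }\ z-U_i\le Ck^{-\sigma}w_i\ \text{ in }\cO_i .
\end{gathered}
\end{equation}
In case (C) we have $I_\alpha*\bar w\le C\jb x^{-\beta}$, and $\sum_{j\ne i}r_{ij}^{-\beta}\le CR^{-m}$ by \eqref{bal}. Hence, if $x_i$ is a peak nearest to $x$,
\begin{equation}\label{riesz}
I_\alpha*(w-w_i)(x)\le CR^{-m},\qquad I_\alpha*w(x)\le C\jb{x-x_i}^{-\beta}+CR^{-m}.
\end{equation}
In particular, in both cases $f:L^\infty_w\to L^\infty_w$ is $C^1$, and $f'$ is bounded and H\"older continuous on bounded sets, uniformly in $k$.

\begin{lemma}\label{err}
We have $\|Wz\|_*+\|W_1z\|_*+\|f(z)-\sum_jf(U_j)\|_*\le Ck^{-\sigma}$. Moreover, $\|(L+W)^{-1}h\|_*\le C\|h\|_*$ for all $h\in L^\infty_w$.
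\end{lemma}

\begin{proof}
For $|x|\ge R/2$ we have $|W|+|W_1|\le CR^{-m}$. For $|x|<R/2$ we have $z\le Ck^{-\sigma}w$, because $U$ decays faster than $\bar w$.

In $\cO_*$ we have $0\le\sum_jf(U_j)\le f(z)\le Ck^{-\sigma}z$. In $\cO_i$, the difference $|f(z)-\sum_jf(U_j)|$ is at most $C(z-U_i)$, plus $Cz\,I_\alpha*(z-U_i)$ in case (C). The first claim now follows from \eqref{tails} and \eqref{riesz}.

By the maximum principle, the second claim reduces to $(L+W)^{-1}w_i\le Cw_i$. In case (C), the left side is at most $G_{\inf V}*w_i\le Cw_i$.

In case (S), take $\nu\in(\gamma^2,1)$ and a ball $B$ outside which $V\ge\nu$. The function $v=G_\nu*w_i$ satisfies $v\le Cw_i$ and $(L+W)v\ge w_i-Cw_i(0)1_B$. Comparison outside $B$ gives $(L+W)^{-1}1_B\le Ce^{-\gamma|x|}$. Since $w_i(0)e^{-\gamma|x|}\le w_i(x)$, the claim follows.
\end{proof}

Fix a radially nonincreasing function $0\ne\zeta\in C_c^\infty(B_1)$ and put $\zeta_i=\zeta(\cdot-x_i)$. Note that $\int\nabla U\otimes\nabla\zeta$ is a positive multiple of the identity.

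\begin{lemma}\label{lin}
For $h\in L^\infty_w$ and $b_i\in\rn$, the problem
$$(L+W-f'(z))\phi=h+\sum_ic_i\cdot\nabla\zeta_i,\qquad\int\phi\,\nabla\zeta_i=b_i\quad(i\in\mathbb Z_k),$$
has a unique solution $(\phi,(c_i))\in L^\infty_w\times(\rn)^k$, and
$$\|\phi\|_*+\max_i|c_i|\le C\big(\|h\|_*+\max_i|b_i|\big).$$
\end{lemma}

\begin{proof}
Suppose that along a sequence $k\to\infty$ the left side of the estimate equals $1$ while the data tend to $0$. Take any sequence of indices $i=i(k)$.

Since $L\phi$ is bounded and $G\in L^1$, the functions $\phi(\cdot+x_i)$ are equicontinuous. Along a subsequence they converge locally uniformly to some $\phi_\infty$ with $|\phi_\infty|\le\bar w$, and $c_i\to c_\infty$. By \eqref{tails} and \eqref{riesz}, $(f'(z)\phi)(\cdot+x_i)\to f'(U)\phi_\infty$ locally uniformly. Therefore $\phi_\infty\in H^{2s}$ and
$$(L-f'(U))\phi_\infty=c_\infty\cdot\nabla\zeta,\qquad\int\phi_\infty\nabla\zeta=0.$$
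Testing with $\nabla U$ gives $c_\infty=0$, and then $(\mathcal N)$ gives $\phi_\infty=0$.

The indices were arbitrary. Hence $\max|c_i|\to0$, and $f'(z)\phi\to0$ uniformly on $\bigcup_iB_\varrho(x_i)$ for each fixed $\varrho$. Outside this set, $|f'(z)\phi|/w$ is at most $CI_\alpha*w$ in case (C) and $Cz^{q-1}$ in case (S), so it is small when $\varrho$ and $k$ are large. Thus $\|(L+W)\phi\|_*\to0$. By Lemma \ref{err} we get $\|\phi\|_*\to0$, a contradiction.

For fixed $k$, the operator $(L+W)^{-1}f'(z)$ is the norm limit of $(L+W)^{-1}1_{B_\varrho}f'(z)$ as $\varrho\to\infty$. The latter operators are compact on $L_w^\infty$. Indeed, they map bounded sets to equicontinuous families that decay uniformly faster than $w$, by Lemma \ref{err} with a larger $\mu$ or $\gamma$. Existence now follows from the Fredholm alternative.
\end{proof}

\begin{proposition}\label{LS}
There is a $C^1$ map $\bx\mapsto(u,(c_i))\in(H^{2s}\cap L^\infty_w)\times(\rn)^k$, defined on the open set of admissible configurations, such that
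\begin{equation}\label{proj}
Lu+Wu-f(u)=\sum_ic_i\cdot\nabla\zeta_i
\end{equation}
and
\begin{equation}\label{cons}
\int u\,\nabla\zeta_i=0\quad(i\in\mathbb Z_k),\qquad \|u-z\|_*+\max_i|c_i|\le Ck^{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
For $\phi=u-z$, this is the problem of Lemma \ref{lin} with $b_i=-\int(z-U_i)\nabla\zeta_i=O(k^{-\sigma})$ and
$$h=f(z)-\sum_jf(U_j)-Wz+\big(f(z+\phi)-f(z)-f'(z)\phi\big).$$
By Lemma \ref{err} and the contraction principle, there is a unique solution in a small ball of fixed radius in $L_w^\infty$, and it satisfies \eqref{cons}.

Regarded as equations for $(u,(c_i))$, the system depends on $\bx$ only through the smooth functions $\zeta_i$. Its linearization is a small perturbation of the one in Lemma \ref{lin}. The implicit function theorem gives the $C^1$ dependence.
\end{proof}

\section{Interaction estimates for projected solutions}\label{s3}

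Define the reduced energy by $F(\bx)=J(u)$, with $u$ given by Proposition \ref{LS}. We shall compare $dF$ with $dF_0$.

First observe that every solution $u\in L^\infty_w$ of \eqref{proj} lies in $H^1$. If $s=1$, then $u\in H^2$ and $|\nabla u|\le|\nabla G|*|Lu|\le Cw$. If $s<1$, then $W$ is Lipschitz. Since $u\in L^1\cap L^\infty$, the $L^2$ modulus of continuity of $f(u)$ is bounded by a multiple of that of $u$. So $u\in H^\tau$ with $\tau\le1$ implies $Lu\in H^\tau$, and by iteration $u,Lu\in H^1$.

Choose a smooth function $\chi:\rn\to[0,1]$ that vanishes on $B_{1/4}$ and equals $1$ outside $B_{1/3}$. Put
$$\tilde w_i=w_i\prod_{j\ne i}\chi\Big(\frac{\cdot-x_j}d\Big),\qquad \chi_i=\frac{\tilde w_i}{\sum_j\tilde w_j}.$$
Then $\sum\chi_i=1$, $\chi_i=1$ on $\cO_i$, and
\begin{equation}\label{chi}
\chi_i\le C\frac{w_i}w,\qquad |\nabla\chi_i|\le\frac Cd\frac{w_i}w\ \text{ in case (C)},\qquad|\nabla\chi_i|\le C\frac{w_i}w\ \text{ in case (S)}.
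\end{equation}
For $v\in(\rn)^k$ let $X=\sum_i\chi_iv_i$ and
\begin{align*}
\cP(v)&=-\int\big(Lu+Wu-f(u)\big)\,X\cdot\nabla u\\
&=-\int Lu\,X\cdot\nabla u+\int f(u)\,X\cdot\nabla u+\frac12\int W_1u^2\dv X+\sum_i\mathbf f_i\cdot v_i\\
&=:\cP_1+\cP_2+\cP_3+\sum_i\mathbf f_i\cdot v_i,
\end{align*}
where
$$\mathbf f_i=\int\chi_i\Big(\frac12u^2\nabla V_1-V_2u\nabla u\Big).$$

\begin{lemma}\label{inner}
We have $dF(\bx)[v]=\cP(v)$. If $dF(\bx)=0$, then all the $c_i$ vanish.
\end{lemma}

\begin{proof}
Let $\dot u$ be the derivative of $u$ in the direction $v$. Differentiating the constraint in \eqref{cons} gives
$$\int\dot u\,\nabla\zeta_i=\int u\,D^2\zeta_i\,v_i=-\int(X\cdot\nabla u)\nabla\zeta_i.$$
By \eqref{proj},
$$dF(\bx)[v]=\sum_ic_i\cdot\Big(\int uD^2\zeta_i\Big)v_i=\cP(v).$$
The matrices $\int uD^2\zeta_i=\int UD^2\zeta+o(1)$ are invertible, which gives the second claim.
\end{proof}

The next lemma is stated for general configurations, since we use it again in Section \ref{s6}. The construction of the $\chi_i$ and the bounds \eqref{chi} require only the separation assumed in it.

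\begin{lemma}\label{pair}
In case {\rm(C)}, let $d$ be large and let $x_1,\dots,x_k$ satisfy $r_{ij}\ge3d/4$ and $\max_i\sum_{j\ne i}r_{ij}^{-\beta}\le1$. Let $u$ solve \eqref{proj} with $\|u-z\|_*+\max|c_i|\le\delta\le1$. Then
\begin{multline*}
\Big|\cP(v)-\sum_i\mathbf f_i\cdot v_i+\sum_{i<j}\nabla\Psi(x_i-x_j)\cdot(v_i-v_j)\Big|\\
\le C\sum_{i<j}|v_i-v_j|\big((\delta+d^{-\sigma})r_{ij}^{-\beta-1}+d^{-1}r_{ij}^{-\mu}\big).
\end{multline*}
\end{lemma}

\begin{proof}
We claim that for all $x,y\in\rn$,
\begin{equation}\label{key}
|X(x)-X(y)|\,w(x)w(y)\le C\frac{|x-y|}d\sum_{i,j}|v_i-v_j|\,w_i(x)w_j(y).
\end{equation}
Indeed,
\begin{equation}\label{XX}
X(x)-X(y)=\sum_{i,j}(v_i-v_j)\chi_i(x)\chi_j(y)=\sum_{i,j}(v_i-v_j)\big(\chi_i(x)-\chi_i(y)\big)\chi_j(y).
\end{equation}
For $|x-y|>d/8$, use the first expression and \eqref{chi}. For $|x-y|\le d/8$, the left side of \eqref{key} vanishes unless the segment $[x,y]$ meets $\cO_*$. In that case the segment stays at distance at least $d/8$ from all peaks. On it, $w\le Cd^{-\mu}$ and each $w_i$ varies by a bounded factor, so the second expression gives \eqref{key}.

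Put $\mathcal E=d^{-1}\sum_{i<j}|v_i-v_j|r_{ij}^{-\mu}$. Since $\int w_iw_j\le Cr_{ij}^{-\mu}$, \eqref{key} yields
\begin{equation}\label{divX}
\int|\nabla X|\,w^2\le C\mathcal E.
\end{equation}
In particular $|\cP_3|\le C\mathcal E$.

Let $h=Lu$, so that $|h|\le Cw$. Since $\nabla G$ is odd,
$$\cP_1=-\frac12\iint h(x)h(y)\,(X(x)-X(y))\cdot\nabla G(x-y).$$
This is immediate for smooth $h$ and extends by density, because the kernel
$$|x||\nabla G|=-x\cdot\nabla G=(N-2s)G+2s\,G*G$$
is integrable. (The last identity follows by taking Fourier transforms.) Since $G*\bar w\le C\bar w$, \eqref{key} gives $|\cP_1|\le C\mathcal E$.

Let $\rho=|u|^p$, so that $\rho\le Cw^2$. Integration by parts gives
$$\cP_2=-\frac1p\int(I_\alpha*\rho)\rho\dv X-\frac1{2p}\iint\rho(x)\rho(y)\,(X(x)-X(y))\cdot\nabla I_\alpha(x-y).$$
The first integral is $O(\mathcal E)$ by \eqref{divX}. By \eqref{key} and the observations in its proof, the region $|x-y|\le d/8$ contributes $O(d^{\alpha-2\mu}\mathcal E)$ to the second. By \eqref{XX}, the remaining part equals
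$$-\frac1p\sum_{i<j}(v_i-v_j)\cdot K_{ij},\qquad K_{ij}=\iint_{|x-y|>d/8}\rho_i(x)\rho_j(y)\nabla I_\alpha(x-y),$$
where $\rho_i=\chi_i\rho$. We have $\rho_i\le Cw_i$ everywhere, and $\rho_i\le Cd^{-\mu}w_i$ outside $\cO_i$. In $\cO_i$ we have $|u-U_i|\le C\delta w_i+Cd^{-\mu}$. Therefore
\begin{equation}\label{mass}
\int\rho_i=\int U^p+O(\delta+d^{N-\mu}).
\end{equation}
Write $r=r_{ij}$, fix $0<\sigma<\min\{1,\mu-N\}$, and split $K_{ij}$ into three parts.

(a) Where $|x-x_i|,|y-x_j|\le r/3$, we have
$$|\nabla I_\alpha(x-y)-\nabla I_\alpha(x_i-x_j)|\le Cr^{-\beta-1-\sigma}(|x-x_i|+|y-x_j|)^\sigma.$$
By \eqref{mass}, this part equals $(\int U^p)^2\nabla I_\alpha(x_i-x_j)+O((\delta+d^{-\sigma})r^{-\beta-1})$.

(b) The rest of the region $|x-y|\ge r/3$ contributes $O(r^{N-\mu}r^{-\beta-1})$.

(c) If $|x-y|<r/3$, then $|x-x_i|>r/3$ or $|y-x_j|>r/3$. Since $r/3\ge d/4$, this part is at most
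$$Cd^{-\mu}r^{-\mu}\int_{1<|y|<r}|y|^{-\beta-1}\,dy\le Cd^{-\mu}\big(r^{-\mu}+r^{-\beta-1}\big).$$
Adding these estimates proves the lemma.
\end{proof}

The errors will be measured by duality with the norm
$$[v]=\sum_{i\ne j}\frac{|v_i-v_j|}{|i-j|^{1+\ell}}+k^{-\ell}\sum_i|v_i|.$$

\begin{proposition}\label{force}
In case {\rm(S)}, let $\gamma$ be sufficiently close to $1$. Then in both cases, for every admissible $\bx$ and every $v$,
$$|dF(\bx)[v]-dF_0(\bx)[v]|\le Ck^{-\sigma}T[v].$$
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{pot}
\mathbf f_i=\kappa\nabla|x|^{-m}\big|_{x=x_i}+O(k^{-\sigma}R^{-m-1}).
\end{equation}
The integrand of $\mathbf f_i$ is at most $C\jb x^{-m-1}w_iw$. Its integral over $B_{R/2}$ is exponentially small in case (S). In case (C) it is at most
$$CkR^{-2\mu}R^{N-m}\le CR^{N+2-2\mu}R^{-m-1},$$
and $2\mu>N+2$. For $|x|\ge R/2$, assumption $(\mathcal V)$ gives
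$$\big|\nabla V_1(x)+am|x_i|^{-m-2}x_i\big|+|V_2(x)|\le CR^{-m-1}\Big(R^{-\theta}+\min\Big\{1,\frac{|x-x_i|}R\Big\}\Big).$$
As in \eqref{mass}, $\int\chi_iu^2=\int U^2+O(k^{-\sigma})$. This proves \eqref{pot}. By \eqref{size}, the error in \eqref{pot} is absorbed by the second term of $[v]$.

\smallskip
\noindent\textbf{Case (C).} Since $T\asymp d^{-\beta-1}$ and $\mu>N\ge2$,
$$r_{ij}^{-\beta-1}\le CT|i-j|^{-1-\ell},\qquad d^{-1}r_{ij}^{-\mu}\le Cd^{\beta-\mu}T|i-j|^{-1-\ell}.$$
The result follows from Lemma \ref{pair}.

\smallskip
\noindent\textbf{Case (S).} Let $h_i=\chi_iLu$. By \eqref{proj}, \eqref{cons}, \eqref{tails} and Lemma \ref{err},
$$h_i=U_i^q+O(k^{-\sigma}w_i).$$
Since $\nabla G$ is odd, $G*U^q=U$ and $|\nabla G|*\bar w\le C\bar w$, we obtain
\begin{align*}
\cP_1&=-\sum_{i<j}(v_i-v_j)\cdot\int h_i\,\nabla G*h_j\\
&=-\sum_{i<j}(v_i-v_j)\cdot\Big(\nabla\Psi(x_i-x_j)+O\Big(k^{-\sigma}\int w_iw_j\Big)\Big).
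\end{align*}
Next, $\dv X=\sum_{i,j}\chi_j(v_i-v_j)\cdot\nabla\chi_i$ is supported in $\cO_*$, where $|u|^{q+1}+|W_1|u^2\le Ck^{-\sigma}w^2$. Hence
$$|\cP_2|+|\cP_3|\le Ck^{-\sigma}\sum_{i<j}|v_i-v_j|\int w_iw_j.$$

We have $\int w_iw_j\le Ce^{-(2\gamma-1)r_{ij}}$ and $T=k^{-m+o(1)}$. For $|i-j|\ge2$, the integral is at most $CT|i-j|^{-2}$, because $r_{ij}\ge\frac35d|i-j|$ and $\gamma>0.95$. For $|i-j|=1$, it is at most $k^{2(1-\gamma)m+o(1)}T$. Since $\sigma$ does not depend on $\gamma$, we may choose $\gamma$ with $2(1-\gamma)m<\sigma/2$. This completes the proof.
\end{proof}

\section{Nondegeneracy of the regular polygon}\label{s4}

Let $H$ be the Hessian of $y\mapsto F_0(\bx(y))$ at $y=0$, with respect to the inner product $(y,v)=\sum_jy_j\cdot v_j$. Let $\Pi_\pm$ be its positive and negative spectral projections. We define $|H|^{-1}$ to be zero on $\ker H$.

\begin{proposition}\label{inv}
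We have $\dim\ker H=2N-3$, $\Pi_-\ne0$, and $\|\Pi_\pm y\|\lesssim\|y\|$ for all $y$. Moreover, if $e\in(\rn)^k$ satisfies $|(e,v)|\le T[v]$ for all $v$, then $\||H|^{-1}e\|\lesssim1$.
\end{proposition}

The operator $H$ commutes with the shift of indices, so it is block diagonal in Fourier variables. For $j\ne0$ and $|n|\le k/2$ put
\begin{gather*}
\lambda_j=\frac{\psi(r_j)}{r_j},\qquad\lambda_j'=-\psi'(r_j),\qquad P_j=\cos t_j\sin nt_j,\qquad Q_j=\sin t_j\cos nt_j,\\
S_n=2\sum_{j\ne0}\lambda_j\sin^2nt_j,\qquad \bar n=\max\{|n|,1\},\qquad \Lambda_n=\frac Td\Big(\frac{\bar n}k\Big)^{1+\ell}.
\end{gather*}
The ratio $\lambda_j'/\lambda_j$ equals $\beta+1$ in case (C) and $(1+o(1))r_j$ in case (S).

Equation \eqref{bal} says that $S_1=m\kappa R^{-m-2}$. Thus the Hessian of $\kappa|x|^{-m}$ at $Re_1$ is $S_1\operatorname{diag}(m+1,-1,\dots,-1)$. At a chord of length $r_j$, the Hessian of $-\Psi$ has eigenvalue $-\lambda_j'$ along the chord and eigenvalue $\lambda_j$ in the orthogonal directions.

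Take $y_l=(\xi,\mathrm i\eta,\omega)e^{2\pi\mathrm inl/k}$ with $\xi,\eta\in\mathbb C$ and $\omega\in\mathbb C^{N-2}$. The relative displacement of two vertices $j$ steps apart has components of modulus
$$2|\xi Q_j-\eta P_j|,\qquad2|\xi P_j-\eta Q_j|,\qquad2|\omega\sin nt_j|$$
along the chord, across it in the plane of the polygon, and out of this plane, respectively. The $n$-th block $\hat H(n)$ therefore has the quadratic form $\cH_n(\xi,\eta)+(S_n-S_1)|\omega|^2$, where
\begin{equation}\label{symbol}
\cH_n(\xi,\eta)=S_1\big((m+1)|\xi|^2-|\eta|^2\big)+2\sum_{j\ne0}\big(\lambda_j|\xi P_j-\eta Q_j|^2-\lambda_j'|\xi Q_j-\eta P_j|^2\big).
\end{equation}

\begin{lemma}\label{sums}
For $1\le n\le k/2$ we have $S_n\ge2\sum_j\lambda_jP_j^2\ge c\Lambda_n$. For $2\le n\le k/2$ we have $S_n\ge\frac54S_1$.
\end{lemma}

\begin{proof}
For the first claim, keep the term $j=1$ if $\ell=1$. If $\ell<1$, keep the terms with $\frac k{8n}\le j\le\min\{\frac k{2n},\frac k4\}$. There are at least $ck/n$ of them, and each is at least $c\frac Td(n/k)^{2+\ell}$.

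For the second claim, note that $\lambda_j\sin^2t_j=r_j\psi(r_j)/(4R^2)$ decreases with $|j|$. Put $D_j=(\sin nt_j/\sin t_j)^2$. By Abel summation, it suffices to show that the mean of $D_j$ over $0<|j|\le j_0$ is at least $\frac54$ for every $j_0$.

For $|j|\le k/(2n)$ we have
$$D_j\ge n^2\Big(\frac{\sin nt_j}{nt_j}\Big)^2\ge\frac{4n^2}{\pi^2}>\frac54.$$
This settles $j_0\le k/(2n)$. For larger $j_0$, it is enough to know that $\sum_{1\le j\le k/(2n)}D_j\ge5k/8$. If $n\ge7$, this sum is at least $\frac k{4n}\cdot\frac{4n^2}{\pi^2}>0.7k$. If $2\le n\le6$, the inequality $\sin^2t/t^2\ge1-t^2/3$ shows that it is at least
$$\frac{kn}\pi\int_0^{\pi/2}\Big(1-\frac{t^2}3\Big)dt-O(1)\ge0.72k-O(1).$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{gap}
The kernels of the blocks $\hat H(n)$ are trivial, except for the direction $\eta$ when $n=0$ and the directions $\omega$ when $n=\pm1$. Every nonzero eigenvalue of $\hat H(n)$ has modulus at least $c\Lambda_n$.
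\end{lemma}

\begin{proof}
By complex conjugation we may assume $n\ge0$. Lemma \ref{sums} settles the directions $\omega$. For $n=0$,
$$\cH_0=-2\sum_j\big(\lambda_j'-(m+1)\lambda_j\big)\sin^2t_j\,|\xi|^2\le-cS_1|\xi|^2,$$
where we used $m<\beta$ in case (C).

Now let $n\ge1$. It suffices to find one unit vector on which $\cH_n\le-c\Lambda_n$ and one on which $\cH_n\ge c\Lambda_n$. Since $2\sum\lambda_jQ_j^2\le S_1$,
$$\cH_n(0,1)\le-2\sum_j\lambda_j'P_j^2\le-c\Lambda_n.$$
For $n=1$ we have $P_j=Q_j$, so $\cH_1(1,1)=mS_1$. For $n\ge2$, the identity $P_j^2-Q_j^2=\sin^2nt_j-\sin^2t_j$ gives
\begin{equation}\label{rad}
\cH_n(1,0)=mS_1+S_n-2\sum_j(\lambda_j'-\lambda_j)Q_j^2.
\end{equation}

\noindent\textbf{Case 1: (C) with $\beta\le1$.} By \eqref{rad} and Lemma \ref{sums}, $\cH_n(1,0)\ge S_n-S_1\ge S_n/5$.

\smallskip
\noindent\textbf{Case 2: (C) with $\beta>1$, or (S).} For some $\tau\in(0,1)$ we have
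$$\lambda_j\le C\lambda_1|j|^{-3-2\tau},\qquad\lambda_j'\le C(\log k)\lambda_1|j|^{-3-2\tau}.$$
Hence $S_1\asymp\lambda_1k^{-2}$ and $S_n\ge cn^2S_1$, and the last sum in \eqref{rad} is $O(S_1\log k)$. So $\cH_n(1,0)\ge S_n/2$ if $n>\log k$.

If $n\le\log k$, we use the vector $(n,1)$ instead. Taylor's formula gives $|nQ_j-P_j|\lesssim|t_j|^3$. Therefore
$$\sum_j\lambda_j'(nQ_j-P_j)^2\lesssim\lambda_1\sum_j|j|^{-3-2\tau}\Big(\frac{|j|}k\Big)^{2+\tau}\le Ck^{-\tau}S_1.$$
By \eqref{symbol}, $\cH_n(n,1)\ge S_1((m+1)n^2-1-o(1))\ge cn^2S_1$, so the Rayleigh quotient of $(n,1)$ is at least $cS_1$. For bounded $n$ this is the required bound. In general, we also keep the positive term with $j=1$ in \eqref{symbol}, which is
$$2\lambda_1(nP_1-Q_1)^2\ge c\lambda_1n^4k^{-2}.$$
Thus $\cH_n(n,1)\ge cn^2\Lambda_n$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
The claims that $\dim\ker H=2N-3$ and $\Pi_-\ne0$ follow from Lemma \ref{gap} and its proof.

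For a matrix symbol $A$ on $-k/2<n\le k/2$, put
$$\|A\|_{BV}=\max_n|A(n)|+\sum_n|A(n+1)-A(n)|.$$
Dirichlet kernels have $\ell^1$ norm $O(\log k)$. By summation by parts, the convolution kernel $\check A$ of the associated multiplier satisfies
\begin{equation}\label{BV}
\|\check A\|_{\ell^1}\lesssim\|A\|_{BV}.
\end{equation}

Regard $n\in[1,k/2]$ as a real variable. The functions $P_j$, $Q_j$ and $\sin nt_j$ are $O(\min\{1,n|j|/k\})$, and their $n$-derivatives are $O(|j|/k)$. By \eqref{size}, $\lambda_j+\lambda_j'\lesssim\frac Td|j|^{-2-\ell}$. Summing in $j$ gives
$$|\hat H(n)|+n|\partial_n\hat H(n)|\lesssim\Lambda_n.$$
Thus $M(n)=\hat H(n)/\Lambda_n$ satisfies $\|M\|_{BV}\lesssim1$.

By Lemma \ref{gap}, the spectra of the matrices $M(n)$ lie in $\{0\}\cup\{|t|\ge c\}$. On this set, the functions $1_{\{\pm t>0\}}$ and $|t|^{-1}1_{\{t\ne0\}}$ are Lipschitz. A Lipschitz function acts on Hermitian matrices with the same Lipschitz constant in the Hilbert--Schmidt norm. Hence $|M|^{-1}$ and the symbols of $\Pi_\pm$ have $BV$ norm $\lesssim1$. The bound on $\Pi_\pm$ now follows from \eqref{BV}.

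Let $K$ be the kernel of $|H|^{-1}$, and let $\tau_j$ be the shift by $j$. Testing $e$ with the shifted columns of $K$ and of $(\tau_1-1)K$ gives
\begin{equation}\label{dual}
\||H|^{-1}e\|\le C\Big[\frac TRK\Big]+C\Big[\frac Td(\tau_1-1)K\Big].
\end{equation}
The two kernels on the right have symbols $(k/\bar n)^\ell A(n)$, where
$$A(n)=\frac{dk}{R\bar n}|M(n)|^{-1}\qquad\text{or}\qquad A(n)=\frac{k(e^{2\pi\mathrm in/k}-1)}{\bar n}|M(n)|^{-1}.$$
In both cases $\|A\|_{BV}\lesssim1$. Since $[\,\cdot\,]$ is shift invariant, it suffices by \eqref{BV} to prove that $[K_\ell]\lesssim1$, where $K_\ell$ is the kernel with symbol $(k/\bar n)^\ell$.

First, $\|K_\ell\|_{\ell^1}\lesssim k^\ell$ by \eqref{BV}. Given $j\ne0$, write $K_\ell=K'+K''$, with symbols supported in $|n|\le k/|j|$ and in $|n|>k/|j|$, respectively. By \eqref{BV},
$$\|K''\|_{\ell^1}\lesssim|j|^\ell,\qquad\|(\tau_j-1)K'\|_{\ell^1}\le|j|\,\|(\tau_1-1)K'\|_{\ell^1}\lesssim|j|\cdot|j|^{\ell-1}.$$
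Therefore $[K_\ell]\lesssim1+\sum_{j\ne0}|j|^{-1}\lesssim1$. In view of \eqref{dual}, the proof is complete.
\end{proof}

\section{Return to the original problem}\label{s5}

\begin{proof}[{\bf Proof of Theorems \ref{T1} and \ref{T2}}]
Let $E_\pm$ be the range of $\Pi_\pm$, let $E=E_+\oplus E_-$, and write $y_\pm=\Pi_\pm y$. For $g\in SO(N)$ and $y\in E$ with $\|y\|<(\log k)^{-2}$, put
$$\tilde F(g,y)=F(g\bx(y)).$$

\noindent\textbf{Step 1. The gradient of $\tilde F$.} We have $|O^iv_i-O^jv_j|\le|v_i-v_j|+C|i-j||v_j|/k$ and $\sum_{j\ne0}|j|^{-\ell}/k\lesssim k^{-\ell}$. Hence $[(O^jv_j)_j]\lesssim[v]$.

We apply Proposition \ref{force} and expand $dF_0$ about $\bx^0$, using \eqref{disp} and \eqref{size} with $l=3$ for the remainder. Uniformly in $g$, this gives
$$\nabla_y\big(F(g\bx(y))\big)=Hy+e,\qquad|(e,v)|\lesssim(k^{-\sigma}+\|y\|^2)\,T[v]\quad\text{for all }v\in(\rn)^k.$$
Give $E$ the inner product $(|H|\cdot,\cdot)$. By Proposition \ref{inv}, the gradient of $\tilde F(g,\cdot)$ for this inner product is
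\begin{equation*}
y_+-y_-+\tilde e,\qquad\|\tilde e_\pm\|\lesssim k^{-\sigma}+\|y\|^2.
\end{equation*}
Set
$$\varrho=k^{-\sigma/2},\qquad \mathcal D_\pm=\{y\in E_\pm:\|y\|\le\varrho\},\qquad\mathcal B=SO(N)\times \mathcal D_+\times \mathcal D_-.$$
For large $k$ we have $\|\tilde e_\pm\|\le\varrho/4$ on $\mathcal B$.

\smallskip
\noindent\textbf{Step 2. $\tilde F$ has a critical point in $\mathcal B$.} Suppose not, and fix a Riemannian metric on $SO(N)$. Approximating the negative gradient, we obtain a smooth flow near $\mathcal B$ along which $\tilde F$ decreases at a rate bounded away from zero, and for which
$$\|\dot y_++y_+\|\le\varrho/2,\qquad\|\dot y_--y_-\|\le\varrho/2.$$
Thus $\|y_+\|$ strictly decreases when it equals $\varrho$, and $\|y_-\|$ strictly increases when it equals $\varrho$. Every orbit therefore leaves $\mathcal B$ in finite time through the face $\|y_-\|=\varrho$, and the exit time is continuous.

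Send $y_-\in \mathcal D_-$ to the last component of the exit point of $(\mathrm{Id},0,y_-)$. This map is a retraction of $\mathcal D_-$ onto its boundary, which contradicts Brouwer's theorem.

\smallskip
\noindent\textbf{Step 3. The multipliers vanish.} Let $(g,y)$ be a critical point of $\tilde F$ in $\mathcal B$. Let $\mathfrak a$ be the space of skew matrices whose lower right $(N-2)\times(N-2)$ block vanishes. It has dimension $2N-3$. For $A\in\mathfrak a$,
$$\|A\bx^0\|_{\ell^2}\ge c|A|R\sqrt k,\qquad\|A(\bx(y)-\bx^0)\|_{\ell^2}\le2\varrho|A|R\sqrt k.$$
By the rotation invariance of $F_0$ and Proposition \ref{inv}, the directions $A\bx^0$, written in the variables $y$, fill $\ker H$. Hence the directions $A\bx(y)$ span a complement of $E$, and $(g,y)\mapsto g\bx(y)$ is a submersion at our point.

It follows that $g\bx(y)$ is a critical point of $F$. By Lemma \ref{inner}, the corresponding function $u$ solves $(-\Delta)^su+Vu=f(u)$.

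\smallskip
\noindent\textbf{Step 4. Positivity.} On the set $\{u<0\}$ we have $z\le|u-z|\le Ck^{-\sigma}$. So the distance from this set to the peaks tends to infinity with $k$, and $f(u)/u=o(1)$ there; in case (C) we use \eqref{riesz}. Testing the equation with $u_-$ gives
$$(\inf V)\int u_-^2\le o(1)\int u_-^2.$$
Thus $u\ge0$. With $\nu=\sup V$, we then have $u=G_\nu*(f(u)+(\nu-V)u)>0$.

After decreasing $\sigma$, property i) follows from \eqref{cons} and \eqref{bal}, together with $\int\chi_iu^2=\int U^2+o(1)$. Property ii) follows from $\|y\|\le2\varrho$. Since $\int u_k^2\to\infty$, infinitely many of these solutions are distinct.
\end{proof}

\section{Nonexistence results}\label{s6}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Let $u$ be a $(k,\delta_0)$-peak solution. For small $\delta_0$, Lemma \ref{pair} applies with $d=\delta_0^{-1/\beta}$ and $c_i=0$. Moreover, $\cP(v)=0$ for every $v$.

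Choose $v_i=\omega_ix_i$, where $\omega_i=\jb{x_i}^\beta$. Then $|v_i-v_j|\le C(\omega_i+\omega_j)r_{ij}$, and
\begin{align*}
(v_i-v_j)\cdot(x_i-x_j)&=\frac12(\omega_i+\omega_j)r_{ij}^2+\frac12(\omega_i-\omega_j)(|x_i|^2-|x_j|^2)\\
&\ge\frac12(\omega_i+\omega_j)r_{ij}^2.
\end{align*}
Since $\mu>\beta+1$, the error in Lemma \ref{pair} can be absorbed when $\delta_0$ is small. We obtain
\begin{equation}\label{virial}
c\sum_{i<j}(\omega_i+\omega_j)r_{ij}^{-\beta}\le\sum_i|\mathbf f_i||v_i|.
\end{equation}
Because $m\ge\beta$ and $\mu>\max\{N,\beta+1\}$,
$$|\mathbf f_i|\le C\int\jb x^{-\beta-1}\jb{x-x_i}^{-\mu}\,dx\le C\jb{x_i}^{-\beta-1}.$$
So the right side of \eqref{virial} is at most $Ck$. On the other hand, $r_{ij}^\beta\le C(\omega_i+\omega_j)$, so the left side is at least $ck(k-1)$. Hence $k$ is bounded by a constant $k_0$.
\end{proof}

\end{document}
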